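\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\partial}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline M}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\la}{\langle\!\langle}
\newcommand{\ra}{\rangle\!\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[One-point FJRW invariants]{One-point FJRW invariants of ADE type\\ and the Liu--Pandharipande relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubrovin, Yang and Zagier proved for $\g=A_l$, $D_l$, $E_6$ that the one-point FJRW invariants of all genera are the values of the genus zero calibration at a single point, and that, multiplied by Pochhammer symbols, they have an algebraic generating function and are integral. We give a short proof which treats all simply-laced Lie algebras at once, including $E_7$ and $E_8$. It uses two tautological relations in place of the Drinfeld--Sokolov hierarchy. We then recover the explicit equations for $A_l$, $D_l$ and $E_6$ by hand.
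\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This paper concerns the one-point FJRW invariants $\tau_\g(g)$ of a simply-laced simple Lie algebra~$\g$, defined in Section~\ref{s:def}. Our aim is a short proof of the main results of Dubrovin, Yang and Zagier~\cite{DYZ} about them. We begin with $\g=A_4$, where $\tau_g=\tau_{A_4}(g)$ are Witten's one-point 5-spin numbers:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|c|c|}\hline
g&1&2&3&4&5&6\\\hline
\tau_g&\frac16&\frac{11}{3600}&0&\frac{341}{2^93^45^4}&\frac{161}{2^{10}3^55^5}&\frac{3397}{2^{13}3^65^6}\\\hline
\end{array}
\]
The later entries are polynomials in the first two, for instance
\[
\tau_4=\tfrac12\tau_2^2+\tfrac1{10}\tau_1^2\tau_2,\qquad
\tau_5=\tfrac1{2500}\tau_1^5+\tfrac1{10}\tau_1\tau_2^2,
\]
and the coefficients come from genus zero. To state the arithmetic properties of the sequence, write $(a)_m=a(a+1)\cdots(a+m-1)$, and let $\Pi_j(n)$ be the product of the positive integers $\le n$ congruent to $j$ modulo~5.

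\begin{theorem}\label{t:five}
For $g\ge1$ with $g\not\equiv3\pmod5$, write $2g-1=k+5m$ with $1\le k\le4$ and put $a_g=\frac{(-1)^m}5(\frac k5)_m\tau_g$. Put $a_0=1$, and $a_g=0$ for $g\equiv3\pmod 5$.

\noindent{\rm(i) [algebraicity]} The series $y=\sum a_gz^g$ satisfies $y^5-\frac z6y^3+\frac{z^2}{400}y=1$.

\noindent{\rm(ii) [integrality]} The numbers $a_g$, $\Pi_k(g)\Pi_{-k}(g)\tau_g$ and $\Pi_k(g)\Pi_{2k}(g)\tau_g$ lie in $\ZZ[\frac1{30}]$.
\end{theorem}

Up to powers of 5, the last two numbers are the $b_g$ and $c_g$ of \cite[Theorem~1]{DYZ}. The main theorem is the following general statement. Here $r$ is the Coxeter number of $\g$, the $m_\alpha$ are its exponents, and $\theta_{\alpha,m}$ is the calibration of its Frobenius manifold.

\begin{theorem}\label{t:main}
Let $\g$ be any simply-laced simple Lie algebra, and put $v^*_\alpha=\langle\tau_{\alpha,m_\alpha}\rangle$.

\noindent{\rm(i) [relation with genus zero]} $\langle\tau_{\alpha,m_\alpha+(r+1)m}\rangle=\theta_{\alpha,m}(v^*)$ for all $\alpha$ and all $m\ge0$.

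\noindent{\rm(ii) [algebraicity]} For each $\alpha$, the series $\sum_{m\ge0}(\frac{m_\alpha}r)_m\langle\tau_{\alpha,m_\alpha+(r+1)m}\rangle\,x^m$ is algebraic.

\noindent{\rm(iii) [integrality]} In any normalization in which the Frobenius potential is rational, the coefficients of these series lie in $\ZZ[\frac1N]$ for some $N$.
\end{theorem}

The reason for (i) is that the invariant on the left has genus $g$ with $2g-1=m_\alpha+rm$, so it is the integral of $\psi^{2g-1+m}$ against the FJRW class. Liu and Pandharipande~\cite{LP} express $\psi^N$ through the boundary for $N\ge2g$. This covers every $m\ge1$, and the remaining invariants are the coordinates of~$v^*$.

Theorems~\ref{t:AD} and~\ref{t:E} below give the explicit algebraic equations of \cite[Theorems 5(iii), 6(iii), 7]{DYZ}. We do not revisit the supplementary recursions, closed and product formulas, and asymptotics of that paper.

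\begin{remark}
In \cite{DYZ}, Theorem~\ref{t:main} is proved case by case from Witten's ADE conjecture. Algebraicity comes first, through pairs of wave functions for $A_l$ and $D_l$ and a computer verification for $E_6$. Part (i) then follows by comparison with superpotentials. The cases $E_7$ and $E_8$ are left open, and Remark~10 there points out that (i) would give (ii) by way of periods. We follow that suggestion in Section~\ref{s:alg}.

The relations of \cite{LP} were used there to prove conjectures of K.~Liu and H.~Xu, and by Hern\'andez Iglesias and Shadrin~\cite{HS} to study the second Dubrovin--Zhang bracket. Our use of them is modelled on Givental's Lagrangian cone~\cite{Gi}. We have not found it in the literature.

Witten's conjecture is needed here only for the explicit equations. The exponential in Section~\ref{s:AD} is the integrand of Br\'ezin and Hikami~\cite{BH}; see also \cite{LVX} and, for type $D$, \cite{Hi}. Section~\ref{s:E} uses the topological ODE of Bertola, Dubrovin and Yang \cite{BDY1,BDY2}. The elimination at its end is of the kind that gives the $E_6$ superpotential of~\cite{EY}.
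\end{remark}

\noindent{\bf Organization of the paper.} Section~\ref{s:def} collects the definitions. Theorem~\ref{t:main} is proved in Sections~\ref{s:rel} and~\ref{s:alg}, which do not depend on the rest. Section~\ref{s:AD} contains the equations for the $A$ and $D$ series and the proof of Theorem~\ref{t:five}. Section~\ref{s:E} treats $E_6$.

\section{FJRW invariants and the Frobenius manifold of $\g$-type}\label{s:def}

Let $\g$ have rank $l$, Cartan subalgebra $\h$ and Weyl group $W$. The FJRW theory of $\g$-type \cite{FJR} is a cohomological field theory (CohFT) $\Omega_{g,n}$ on a vector space $B$ with metric $\eta$, basis $e_1,\dots,e_l$ and unit $e_1$. We write $e^\alpha$ for the dual basis, $v=v^\alpha e_\alpha=v_\alpha e^\alpha$ for a point of $B$, and $\p_\alpha=\p/\p v^\alpha$. A \emph{normalization} is a choice of homogeneous basis and of a rescaling $(\eta,\Omega_{g,n})\mapsto(s\eta,s^{1-g}\Omega_{g,n})$. The correlator
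\[
\langle\tau_{\alpha_1,q_1}\cdots\tau_{\alpha_n,q_n}\rangle_g=\int_{\Mb_{g,n}}\Omega_{g,n}(e_{\alpha_1},\dots,e_{\alpha_n})\,\psi_1^{q_1}\cdots\psi_n^{q_n}
\]
vanishes unless
\begin{equation}\label{e:dim}
\sum_i\bigl(m_{\alpha_i}-1+r(q_i-1)\bigr)=(2g-2)(r+1).
\end{equation}
Unstable correlators and those with some $q_i<0$ are zero. If $2g-1=m_\alpha+rm$, we put $\tau_\g(g)=\langle\tau_{\alpha,2g-1+m}\rangle_g$. For $D_l$ we use here the indices $\alpha<l$, with $m_\alpha=2\alpha-1$. As for every CohFT of rank $l$, we have $\tau_\g(1)=l/24$.

Let $\la\cdots\ra_g=\sum_n\frac1{n!}\langle\cdots(v^\beta\tau_{\beta,0})^n\rangle_g$. Give $v^\alpha$ the weight $r+1-m_\alpha$, and give a variable $\hbar$ the weight~2. Then \eqref{e:dim} says that
\begin{equation}\label{e:wt}
\hbar^g\la\tau_{\alpha,2g-1+m}\ra_g\ \text{ is a homogeneous polynomial of weight }\ m_\alpha+1+rm.
\end{equation}

The potential $F=\la\ \ra_0$ makes $B$ a Frobenius manifold, with structure constants $c_{ab}^\gamma$. Its calibration is $\theta_{\alpha,0}=v_\alpha$ and $\theta_{\alpha,m}=\la\tau_{\alpha,m-1}\ra_0$ for $m\ge1$. With $\theta_{\alpha,-1}=\eta_{1\alpha}$ we have
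\[
\p_a\p_b\theta_{\alpha,m}=c_{ab}^\gamma\,\p_\gamma\theta_{\alpha,m-1},\qquad \p_1\theta_{\alpha,m}=\theta_{\alpha,m-1}.
\]
These equations and the weights determine the $\theta_{\alpha,m}$, since no affine function has weight greater than~$r$. Let $\U$ be multiplication by the Euler field $\sum\frac{r+1-m_\alpha}rv^\alpha\p_\alpha$, and let $\M e_\alpha=\frac{m_\alpha}re_\alpha$. Contracting the first equation with the Euler field gives, for the $\eta$-gradients,
\begin{equation}\label{e:rec}
\bigl(m+\tfrac{m_\alpha}r-\M\bigr)\nabla\theta_{\alpha,m}=\U\,\nabla\theta_{\alpha,m-1}.
\end{equation}

We recall two standard facts.

\smallskip\noindent(F1) $B$ is the Frobenius manifold $\h/W$ \cite{FJR,Du1}. The $v^\alpha$ are basic invariants of $W$, the discriminant is $\det\U=0$, and the linear forms $p\in\h^*$ are the flat coordinates of the intersection form. Thus, for fixed $v$, the gradients $\xi(\lambda)=(\nabla p)(v-\lambda e_1)$, $p\in\h^*$, are exactly the solutions of the following equation \cite{Du2}:
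\begin{equation}\label{e:GM}
(\U(v)-\lambda)\,\xi'=\M\xi .
\end{equation}

\noindent(F2) A homogeneous, generically semisimple CohFT is determined by its potential \cite{Te}. Hence all correlators are rational if $F$ is: an automorphism of $\CC$ takes $\Omega$ to a homogeneous CohFT with the same potential.

\section{The relation with genus zero}\label{s:rel}

Fix $N\ge2g$. For each stable splitting $(g_1,I_1;g_2,I_2)$ of the genus and the markings of $\Mb_{g,n}$, put
\[
\Delta=\sum_{i+j=N-1}(-1)^i\,\iota_*(\psi_\bullet^i\psi_\circ^j).
\]
Here $\iota$ is the gluing map, and $\bullet,\circ$ are the branches of the node on the first and second component.

\begin{lemma}\label{l:LP}
On every $\Mb_{g,n}$ with $n\ge1$, respectively $n\ge2$, we have
\[
g\,\psi_1^N=\sum_{1\in I_1}g_2\,\Delta,\qquad
\psi_1^N-(-1)^N\psi_2^N=\sum_{1\in I_1,\ 2\in I_2}\Delta .
\]
\end{lemma}

\begin{proof}
For $g\ge1$ and $n=1$, respectively $n=2$, these are Theorem~1 and Proposition~2 of \cite{LP} (arXiv numbering). On $\Mb_{0,3}$ they are trivial.

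Now pull back along the map $\pi$ forgetting a point $n+1$. Recall that $\psi_k^i-\pi^*\psi_k^i$ is the push-forward of $\psi^{i-1}$ from the divisor where $k$ and $n+1$ form a rational bubble. On the left, these corrections supply the new splittings $(g_1,I_1)=(0,\{1,n+1\})$ and, in the second relation, $(g_2,I_2)=(0,\{2,n+1\})$. The other new splittings in the first relation have $g_2=0$ and do not contribute. On the right, the corrections to $\psi_\bullet^i$ and to $\psi_\circ^j$ lie on the same stratum. They cancel, because
\[
\sum_{i\ge1}(-1)^i\psi_\bullet^{i-1}\psi_\circ^j+\sum_{j\ge1}(-1)^i\psi_\bullet^i\psi_\circ^{j-1}=0\qquad(i+j=N-1).\qedhere
\]
\end{proof}

Consider the series
\[
J(z)=v+\sum_{g,q\ge0}\hbar^g\,z^{2g-1-q}\,\la\tau_{\alpha,q}\ra_g\,e^\alpha=\sum_m J_{\alpha,m}(v,\hbar)\,e^\alpha z^{-m}.
\]
Terms with $m<0$ would have $g\ge1$, but weight $\le0$ by \eqref{e:wt}. So there are none, and
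\[
J=w+O(1/z),\qquad w=v+O(\hbar).
\]
At $\hbar=0$ we have $J_{\alpha,m}=\theta_{\alpha,m}(v)$.

\begin{prop}\label{p:J}
$J_{\alpha,m}(v,\hbar)=\theta_{\alpha,m}(w(v,\hbar))$ for all $\alpha$ and all $m\ge0$.
\end{prop}

\begin{proof}
The coefficient of $\hbar^gz^{2g-1-N}$ in $\eta\bigl(\p_aJ(-z),\hbar\p_\hbar J(z)\bigr)$ is
\[
g\la\tau_{a,N}\ra_g-\sum_{\substack{g_1+g_2=g\\ i+j=N-1}}(-1)^ig_2\,\la\tau_{a,0}\tau_{\alpha,i}\ra_{g_1}\eta^{\alpha\beta}\la\tau_{\beta,j}\ra_{g_2}.
\]
Its coefficient in $\eta\bigl(\p_aJ(-z),\p_bJ(z)\bigr)$ is, for $N\ge0$,
\[
\la\tau_{a,N}\tau_{b,0}\ra_g-(-1)^N\la\tau_{a,0}\tau_{b,N}\ra_g-\sum_{\substack{g_1+g_2=g\\ i+j=N-1}}(-1)^i\la\tau_{a,0}\tau_{\alpha,i}\ra_{g_1}\eta^{\alpha\beta}\la\tau_{\beta,j}\tau_{b,0}\ra_{g_2}.
\]
By Lemma~\ref{l:LP} and the splitting axiom, both vanish for $N\ge2g$. So neither pairing contains a negative power of~$z$.

Since $w=v+O(\hbar)$, there is a vector field $\mathcal D=\hbar\p_\hbar-X^b\p_b$ with $X^b\in\hbar\,\CC[v][[\hbar]]$ and $\mathcal Dw=0$. The pairing $\eta\bigl(\p_aJ(-z),\mathcal DJ(z)\bigr)$ contains no negative power of $z$. It is also $O(1/z)$, because $\mathcal Dw=0$. Hence it is zero. The vectors $\p_aJ$ are congruent to $e_a$ modulo $(\hbar,1/z)$, so they form a basis, and $\mathcal DJ=0$.

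The difference $J_{\alpha,m}-\theta_{\alpha,m}(w)$ is therefore killed by $\mathcal D$, and it vanishes at $\hbar=0$. If $\hbar^kR(v)$ were its lowest nonzero term, then $k\ge1$, and applying $\mathcal D$ would give $kR=0$. So the difference is zero.
\end{proof}

Both sides of Proposition~\ref{p:J} are polynomials, so we may put $v=0$ and $\hbar=1$. Then $J_{\alpha,m}=\langle\tau_{\alpha,m_\alpha+(r+1)m}\rangle$ and $w=v^*$. This proves Theorem~\ref{t:main}(i).

\section{Algebraicity and integrality}\label{s:alg}

Put $(a)_{-1}=1/(a-1)$ and
\[
\xi_\alpha=\sum_{m\ge0}\bigl(\tfrac{m_\alpha}r\bigr)_m\nabla\theta_{\alpha,m}(v^*)\,\lambda^{-\frac{m_\alpha}r-m},\qquad
\pi_\alpha=\sum_{m\ge-1}\bigl(\tfrac{m_\alpha}r\bigr)_m\theta_{\alpha,m}(v^*)\,\lambda^{-\frac{m_\alpha}r-m}.
\]
By \eqref{e:rec}, the $\xi_\alpha$ form a basis of solutions of \eqref{e:GM} at $v=v^*$. They converge for large $\lambda$, since $\infty$ is a regular singular point. By (F1), $\xi_\alpha=(\nabla p_\alpha)(v^*-\lambda e_1)$ for a basis $p_1,\dots,p_l$ of $\h^*$. Pairing with $e_1$ and using $\p_1\theta_{\alpha,m}=\theta_{\alpha,m-1}$, we find
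\begin{equation}\label{e:per}
\pi_\alpha(\lambda)=p_\alpha(v^*-\lambda e_1)+\text{const}.
\end{equation}
A linear form on $\h$ is integral over $\CC[\h]^W=\CC[v]$, so $\pi_\alpha$ is algebraic. Together with (i), this proves (ii).

Part (iii) follows from (F2) and Eisenstein's theorem, which says that the coefficients of an algebraic series in $\QQ[[x]]$ lie in some $\ZZ[\frac1N]$. A rational normalization exists because $\h/W$ is defined over~$\QQ$. The proof of Theorem~\ref{t:main} is complete.\qed

\section{The $A$ and $D$ series}\label{s:AD}

Put $(c,\delta)=(1,0)$ for $A_{r-1}$ and $(c,\delta)=(2,\frac12)$ for $D_l$, where $r=2l-2$. Let $D=\varepsilon\p_x$, with $\varepsilon^2=-1/(cr)$ and $x=v^1$. The Lax operators are
\[
L=D^r+\sum_{j\le r-2}u_jD^j,\qquad
L=D^r+D^{-1}\sum_{j<l}(u_jD^{2j-1}+D^{2j-1}u_j)+D^{-1}u_lD^{-1}u_l .
\]
We use Witten's conjecture \cite{Wi}, proved in \cite{FSZ,FJR,FFJMR}, in the following form (see \cite{LWZ} for the Lax operator of type~$D$). The $u_j$ are homogeneous differential polynomials in the functions $\sum_g\la\tau_{1,0}\tau_{\alpha,0}\ra_g$, and
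\begin{equation}\label{e:Wi}
\sum_g\la\tau_{1,0}\tau_{\alpha,q}\ra_g=\frac{(-1)^{q+1}}{(m_\alpha/r)_{q+1}}\res L^{q+m_\alpha/r}.
\end{equation}
Here $\res$ is the coefficient of $D^{-1}$, and $\alpha<l$ in type $D$. This formula fixes our normalization, in which $\eta_{1\alpha}=1$ for $m_\alpha=r-1$.

\begin{theorem}\label{t:AD}
Let $y\in1+t^2\QQ[[t^2]]$ be the solution of
\[
(y+t/2)^{r+1}-(y-t/2)^{r+1}=(r+1)\,t .
\]
Define $y_g$ by $\sum y_gt^{2g}=y$ for $A_{r-1}$, and by $\sum y_gt^{2g}=\sqrt{y^2-t^2/4}$ for $D_l$. If $g\ge1$ and $2g-1=m_\alpha+rm$, then
\[
\tau_\g(g)=\frac{(-1)^{m+g}\,r^{1-g}\,c^{-g}}{(m_\alpha/r)_m}\;y_g .
\]
\end{theorem}

By Hensel's lemma, $y_g\in\ZZ[\frac1{2r(r+1)}]$. In type $D$, put $Y=\sqrt{y^2-t^2/4}$ and $y\pm t/2=YZ^{\pm1}$. Then
\[
t/Y=Z-Z^{-1},\qquad t^r(Z^{r+1}-Z^{-r-1})=(r+1)(Z-Z^{-1})^{r+1},
\]
which are the equations of \cite{DYZ}. The numbers $\tau_{D_l}(g)$ printed there are $2^g$ times ours, beginning with $l/12$ instead of $l/24$. This is only a rescaling of $\hbar$, which Proposition~\ref{p:J} allows.

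\begin{proof}
On the $x$-axis the string equation gives $\sum_g\la\tau_{1,0}\tau_{\alpha,0}\ra_g=\eta_{1\alpha}x$. By homogeneity only the coefficient of weight $r$ in $L$ survives, and \eqref{e:Wi} fixes it:
\[
L=D^r-x+\delta\varepsilon D^{-1}.
\]
Put $a=m_\alpha/r$, $\nu=a+m=(2g-1)/r$, $q=2g-1+m$ and $s=2g+\nu$. By the string equation again,
\[
\tau_\g(g)=\langle\tau_{1,0}\tau_{\alpha,q+1}\rangle=\frac{(-1)^q}{(a)_{q+2}}\res L^s\big|_{x=0}.
\]

Since $e^{Tx}De^{-Tx}=D-\varepsilon T$, differentiation in $T$ shows that
\begin{equation}\label{e:heat}
e^{Tx}e^{TL}=\exp\int_0^T\Bigl((D-\varepsilon u)^r+\frac{\delta\varepsilon}{D-\varepsilon u}\Bigr)du .
\end{equation}
Replace $D$ by $p$. The right side becomes $A\,e^{Tp^r}$ with $A\in\CC[p^{\pm1},T][[\varepsilon]]$. The symbol of $L^s$ at $x=0$ is obtained from it by the rule
\[
T^je^{Tp^r}\longmapsto s(s-1)\cdots(s-j+1)\,p^{r(s-j)}.
\]
Indeed, for $s\in\ZZ_{\ge0}$ this rule is $\p_T^s|_{T=0}$, and all coefficients on both sides are polynomials in~$s$.

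The rule commutes with $\p_p$, so the residue is unchanged by the shift $p\mapsto p+b$, where $b=\varepsilon T/2$. This shift turns \eqref{e:heat} into
\[
\Bigl(\frac{p+b}{p-b}\Bigr)^{\delta}e^{TR},\qquad R=\frac{(p+b)^{r+1}-(p-b)^{r+1}}{2b(r+1)} .
\]
Regard $b$ as an independent variable. By Taylor's formula, the rule sends $T^je^{TR}$ to $s\cdots(s-j+1)R^{s-j}$. As $rs=2g(r+1)-1$, only the coefficient of $b^{2g}$ contributes to the residue, and it comes with the factor $(\varepsilon T/2)^{2g}$. Also $s\cdots(s-2g+1)=(a)_{q+2}/(a)_{m+1}$. By homogeneity we may now put $b=\frac12$, and we get
\begin{equation}\label{e:res}
\tau_\g(g)=\frac{(-1)^{m+1}\varepsilon^{2g}}{(a)_{m+1}}\,\res\Bigl(\frac{p+1/2}{p-1/2}\Bigr)^{\delta}R^{\nu}\,dp ,
\end{equation}
where $\res$ is the coefficient of $p^{-1}dp$ at infinity.

Put $P=p$ in type $A$ and $P=\sqrt{p^2-1/4}$ in type $D$. Since $R^\nu$ is odd in $p$, the residue in \eqref{e:res} equals $\res R^\nu dP$. In the coordinate $\zeta=R^{1/r}$ we have $P=\sum y_g\zeta^{1-2g}$ and $R^\nu=\zeta^{2g-1}$, so the residue is $(1-2g)y_g$. Finally, $(2g-1)/(a)_{m+1}=r/(a)_m$.
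\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:five}]
For $r=5$ we have $R=p^5+\frac56p^3+\frac1{16}p$ and $a_g=(-5)^{-g}y_g$. (For $g\equiv3\pmod5$ we have $y_g=0$, because $R^\nu$ is then a polynomial.) Putting $z=-5t^2$ gives (i) and the integrality of $a_g$.

For the other two numbers, expand $R^\nu$ in \eqref{e:res}. This writes $\tau_g$ as a $\ZZ[\frac1{30}]$-linear combination of
\[
\frac{\Pi_{-k}(3g-5i)}{i!\,(g-2i)!},\qquad 0\le i\le g/2 .
\]
As in \cite{DYZ}, we treat each term separately and count the factors divisible by a prime power $Q$ prime to~5. Let $j\in\{-1,2\}$ and $\kappa Q\equiv k\pmod5$. Let $n_\kappa(G)$ be the number of integers in $[1,G]$ congruent to $\kappa$ modulo~5. Put $S=[i/Q]$ and $G=[(g-2i)/Q]+2S$.

The denominator has $G-S$ factors divisible by $Q$. Since $g\ge GQ$ and $3g-5i\ge(3G-5S)Q$, the product $\Pi_k(g)\Pi_{jk}(g)\Pi_{-k}(3g-5i)$ has at least $n_\kappa(G)+n_{j\kappa}(G)+n_{-\kappa}(3G)-S$. It remains to show that
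\[
n_\kappa(G)+n_{j\kappa}(G)+n_{-\kappa}(3G)\ge G .
\]
Both sides increase by 5 when $G$ does, so let $0\le G\le4$. The first and third terms suffice except for $(\kappa,G)=(1,4),(2,4),(3,2),(4,3)$. In these cases they add up to $G-1$, and the second term is~1.
\end{proof}

\section{The $E_6$ case}\label{s:E}

Here $r=12$ and $(m_\alpha)=(1,4,5,7,8,11)$. As in \cite{DYZ}, we normalize so that $F$ is the rational potential of \cite{KTS}, with $\eta_{\alpha\beta}=\delta_{\alpha+\beta,7}$. Define
\begin{align*}
P_0&=5u^6-38u^5+108u^4-160u^3+160u^2-96u+\tfrac{320}{13},\\
P_1&=13u^4-60u^3+84u^2-56u+16,\qquad P_2=u^4-6u^3+12u^2-14u+16 .
\end{align*}

\begin{theorem}\label{t:E}
Let $U=(270+156\sqrt3)^{-1/12}\sum_{k\ge-1}A_kV^{-k/12}$, with $A_{-1}=1$, be the solution of
\begin{equation}\label{e:E6}
(V-54P_0)^2=432\,P_1^2P_2,\qquad u=U^2 .
\end{equation}
If $2g-1=\rho+12m$ with $\rho\in\{1,5,7,11\}$, then
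\[
\bigl(\tfrac\rho{12}\bigr)_m\tau_{E_6}(g)=\psi_\rho\,(2^{13}3^7)^{-g/6}A_{2g-1}.
\]
The four constants $\psi_\rho$ are determined by the values $\tau_{E_6}(g)=\frac14,\ \frac5{1152},\ \frac{25}{27648},\ \frac{145}{5750784}$ for $g=1,3,4,6$.
\end{theorem}

The polynomial of degree 24 in \cite[Theorem~7]{DYZ} is $-\frac1{108}$ times the difference of the two sides of~\eqref{e:E6}. By Theorem~\ref{t:main}, the main task is to locate $v^*$. We do this through the eigenvalues of $\U(v^*)$.

\subsection{The eigenvalues}
Let $\g=\bigoplus_{|d|<r}\g_d$ be the principal gradation, with $\g_0=\h$. Let $I_+\in\g_1$ be the principal nilpotent element and $E_{-\theta}\in\g_{1-r}$ the lowest root vector. Put $\mathsf e=\ad I_+$, $\mathsf f=\ad E_{-\theta}$ and $K=(\mathsf e+\mathsf f)^r|_\h$. For degree reasons, $K=\sum_{d=0}^{r-1}\mathsf e^d\mathsf f\mathsf e^{r-1-d}$.

\begin{lemma}\label{l:K}
$\U(v^*)$ is conjugate to a nonzero multiple of $K^{-1}$.
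\end{lemma}

\begin{proof}
Put $\Sigma_{ab}(x)=\eta_{ab}+\sum_q\langle\tau_{a,0}\tau_{b,q}\rangle x^{q+1}$. The two-point formula of \cite[Theorem~1.4.2]{BDY2} expresses these invariants through formal solutions $M_b$ of $M'=[M,I_++\lambda E_{-\theta}]$. Take its leading coefficient in the first variable, and apply $\lambda^{-s}\mapsto x^{s-1}/\Gamma(s)$ in the second. The result is as follows. There are elements $\gamma_a\in\g_{m_a-r}$, a constant $\sigma\ne0$, and formal solutions $G_1,\dots,G_l$ of $xG=\mathsf eG+\mathsf fG'$ such that, for the Killing form,
\begin{equation}\label{e:BDY}
(\gamma_a|G_b(x))=x^{m_b/r-1}\,\Sigma_{ab}(\sigma x).
\end{equation}

Let $H$ be the $\h$-component of a solution $G$. As $\mathsf f$ takes values in degrees $\le0$, the component of $G$ of degree $d\ge0$ is $x^{-d}\mathsf e^dH$. So the $\h$-component of the equation $G=\sum_dx^{-d-1}\mathsf e^d\mathsf fG'$ reads
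\begin{equation}\label{e:H}
x^{r+1}H=K\,xH'+K_0H,\qquad K_0\text{ constant}.
\end{equation}

On the other hand, $\Sigma_{ab}(x)$ is the value of $\eta(e_b,\p_aJ)$ at $v=0$, $z=1/x$, $\hbar=x^2$. Proposition~\ref{p:J} and homogeneity give
\[
\Sigma_{ab}(x)=x^{m_a+m_b-r}\sum_m\eta\bigl(n_a,\nabla\theta_{b,m}(v^*)\bigr)\,x^{(r+1)m},\qquad n_a=\p_aw\big|_{v=0,\,\hbar=1}.
\]
The $n_a$ form a basis, since $w$ is triangular with respect to the weights. Define $C\colon\h\to B$ by $\eta(n_a,Ch)=\sigma^{r-m_a}(\gamma_a|\mathsf e^{r-m_a}h)$. Then \eqref{e:BDY} says that $xCH_b$ is a nonzero multiple of
\[
\Phi_b=\sum_m\nabla\theta_{b,m}(v^*)\,\zeta^{m+m_b/r},\qquad\zeta=(\sigma x)^{r+1}.
\]
By \eqref{e:rec}, the $\Phi_b$ form a fundamental system for $\zeta\p_\zeta\Phi=(\M+\zeta\,\U(v^*))\Phi$. In particular, $C$ is invertible. Substituting into \eqref{e:H} and comparing the coefficients of $x^{r+1}$ gives $(r+1)\sigma^{r+1}KC^{-1}\U(v^*)C=1$.
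\end{proof}

The eigenvalues of $K$ are classical \cite{Ko,FLO}. They are the $r$-th powers of the values of the roots on $I_++E_{-\theta}$, one for each Coxeter orbit. Up to a common factor they are $\pm\nu_j^r$, where $(\nu_j)$ is the Perron--Frobenius eigenvector of the Dynkin diagram and the signs alternate along edges. For $E_6$ this vector is $(1,\gamma,\sqrt2\gamma,\gamma,1;\sqrt2)$ with $\gamma^2=2+\sqrt3$, and $-\gamma^{12}=(45+26\sqrt3)/(45-26\sqrt3)$. Hence, up to a common nonzero factor, the eigenvalues of $\U(v^*)$ are
\begin{equation}\label{e:eig}
45\pm26\sqrt3\ \text{ (double)},\qquad-\tfrac1{64}(45\pm26\sqrt3)\ \text{ (simple)}.
\end{equation}

\subsection{Coordinates}
Consider the surfaces $z^2=f(x,y)$, where
\[
f=x^3+y^4+(p_2y^2+p_1y+p_0)\,x+q_2y^2+q_1y+q_0 .
\]
By \cite{Sh}, the $p_i,q_i$ are basic invariants of $W(E_6)$, and the surface is smooth exactly off the discriminant. A smooth surface contains 27 curves
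\begin{equation}\label{e:lines}
x=ay+b,\qquad z=y^2+cy+d,
\end{equation}
and their slopes $a$ are proportional to the weights of the 27-dimensional representation. Since $e_1$ is proportional to $\p/\p q_0$, the critical values of $f$ are a constant multiple of the eigenvalues of~$\U$.

The coordinates of odd weight vanish at $v^*$, so we restrict to $v^2=v^5=0$, that is, $p_1=q_1=0$. The critical values of $f$ are then those of $x^3+p_0x+q_0$, and twice those of $x^3+\tilde p_0x+\tilde q_0$, where
\begin{equation}\label{e:crit}
\tilde p_0=p_0-\tfrac12p_2q_2-\tfrac1{48}p_2^4,\qquad
\tilde q_0=q_0-\tfrac14q_2^2+\tfrac1{12}p_0p_2^2-\tfrac1{24}p_2^3q_2-\tfrac1{864}p_2^6 .
\end{equation}

The potential $F$ is even in $(v^2,v^5)$. Its quadratic part in these variables is $\frac12X(v^2)^2+Yv^2v^5+\frac14X^2(v^5)^2$, where
\[
X=v^3+v^4v^6+\tfrac1{12}(v^6)^4,\qquad Y=v^1+\tfrac12(v^4)^2+\tfrac12v^3(v^6)^2+\tfrac16v^4(v^6)^3 .
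\]
So $\U$ has the eigenvalues $Y\pm\frac23X^{3/2}$ on the span of $e_2,e_5$. This span is a module over the even part of the algebra, so these are eigenvalues on the even part too. The substitution $(v^1,v^4)\mapsto(-v^1,-v^4)$ preserves $F|_{v^2=v^5=0}$ and reverses the sign of $\eta$ there. If it takes $X,Y$ to $X',Y'$, the two remaining eigenvalues are therefore $-Y'\pm\frac23X'^{3/2}$.

Rescale so that $p_2=-24v^6$, and compare the two lists. We find that $(q_0,\tilde q_0)$ is a constant multiple of $(Y',-Y)$, and that $p_0,\tilde p_0$ are constant multiples of $X',X$. The last two constants agree, since $p_2$ divides $p_0-\tilde p_0$. The first equation in \eqref{e:crit} now gives $q_2$, and the second gives the constants:
\begin{equation}\label{e:coord}
p_2=-24v^6,\qquad q_2=576\bigl((v^6)^3-2v^4\bigr),\qquad p_0=-6912X',\qquad q_0=24^4Y'.
\end{equation}

\subsection{Proof of Theorem~\ref{t:E}}
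At $v^*$ all these numbers are rational by (F2), and $p_2=-6$ because $v^6=\tau_{E_6}(1)=\frac14$. The critical values of $x^3+px+q$ are $q\pm2(-p/3)^{3/2}$, so \eqref{e:eig} gives
\[
\tilde q_0=-64q_0,\qquad\tilde p_0^3=(16p_0)^3,\qquad25p_0^3=-169q_0^2\ne0 .
\]
By rationality, $\tilde p_0=16p_0$, $p_0=-s^2$ and $q_0=\frac5{13}s^3$ with $s\in\QQ$. Equations \eqref{e:crit} become $q_2=9-5s^2$ and
\[
0=25s^4-100s^3+102s^2-27=(s-1)(25s^3-75s^2+27s+27).
\]
For $s=3\omega/5$ the cubic is proportional to $\omega^3-5\omega^2+3\omega+5$, which has no rational root. So $s=1$ and $(p_2,q_2,p_0,q_0)=(-6,4,-1,\frac5{13})$. Solving \eqref{e:coord} for $v^*$ gives the four values in the theorem.

The surface over $v^*-\lambda e_1$ is thus
\[
z^2=x^3+y^4-6xy^2+4y^2-x+\tfrac5{13}+\tfrac V{54},\qquad V=2^{13}3^7\lambda .
\]
Substitute \eqref{e:lines} with $a=\sqrt2\,U\ne0$ and $u=U^2$. The coefficients of $y^3,y^2,y,1$ give
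\begin{gather*}
c=a(u-3),\qquad d=3(u-1)b+2-u(u-3)^2,\\
2(u-3)d=3b^2-1,\qquad\tfrac V{54}=d^2-b^3+b-\tfrac5{13}.
\end{gather*}
Put $b=(u-1)(u-3)+\beta$. The third equation becomes $3\beta^2=P_2$, and the fourth becomes $V/54=P_0+\frac23P_1\beta$. Eliminating $\beta$ gives \eqref{e:E6}.

Hence $U$ is a constant multiple of a weight, and by \eqref{e:per} we have $U=\sum c_\alpha\pi_\alpha+\text{const}$. The monodromy at $\lambda=\infty$ is an element of $W$, so it is rational. Its eigenvalues on the $p_\alpha$ of Section~\ref{s:alg} with $m_\alpha=1,5,7,11$ are Galois conjugate. A weight is a rational vector, so these four $c_\alpha$ are all zero or all nonzero. They are nonzero because $A_{-1}\ne0$. Comparing coefficients and applying Theorem~\ref{t:main}(i) finishes the proof.\qed

\end{document}
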